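# Lang's conjecture for low codimensional subvarieties with isolated singularities

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Lang's conjecture predicts that, in a projective variety $V$ of general type, the subvarieties which are not of general type are not Zariski dense. We prove this for subvarieties of small codimension with arbitrary isolated singularities. On any smooth $V\subset\mathbf P^r$ of general type and dimension $m$, the result covers complete intersections of codimension $<m/2$. If $V$ is itself a complete intersection, it covers all such subvarieties of codimension $\le (m+1)/4$. We also bound the degree of the smooth threefolds not of general type lying on a smooth fivefold of general type with Néron–Severi group $\mathbf Z$.

&nbsp;

We work over $\mathbf C$. Varieties are integral, and $H$ denotes the hyperplane class. A projective variety is *of general type* if its desingularizations are. Lang [La] conjectured that a variety of general type has a proper closed subset containing all its positive dimensional subvarieties which are not of general type.

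For *smooth* subvarieties of small codimension in a complete intersection, this follows from a theorem of Ciliberto and Di Gennaro ([CD]; see [BCD], Theorem 0.1), which continues work of Ellingsrud and Peskine [EP] and of Schneider [Sc].

**Theorem A.** *Let $V\subset\mathbf P^r$ be a smooth complete intersection of dimension $m$, and let $n>(m+2)/2$. Then the smooth $n$-dimensional subvarieties of $V$ which are not of general type have bounded degree.*

One singular point is enough to destroy this bound, even when $V$ is of general type (Remark $(i)$ below). We show that Lang's prediction nevertheless remains true.

**Theorem B.** *Let $V\subset\mathbf P^r$ be a smooth variety of general type and dimension $m$. There is a proper closed subset $Z\subset V$ containing every subvariety $X\subset V$ of codimension $k\geq1$ which has at most isolated singularities, is not of general type, and satisfies one of the following conditions:*

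*$(i)$ $m\geq 2k+1$, and $X$ is the complete intersection of $V$ with $k$ hypersurfaces;*

*$(ii)$ $m\geq 4k-1$, and for $i\le 2k-1$ every algebraic class in $H^{2i}(V,\mathbf Q)$ is a multiple of $H^i$.*

By the Lefschetz theorem, the cohomological condition in $(ii)$ holds for every smooth complete intersection of dimension $\geq 4k-1$. The case $k=1$ says that a smooth variety of general type, of dimension $\geq3$ and Picard number one, contains only finitely many prime divisors with isolated singularities which are not of general type.

Two other known cases of the conjecture are related to this one. Lu and Miyaoka [LM] proved that a variety of general type, of any Picard number, contains only finitely many smooth Fano, abelian or Calabi–Yau divisors. Ein [E] allowed any singularities on $X$, but required $V$ to be a very general complete intersection of large multidegree. In Theorem B no genericity is assumed, and the number and type of the singular points are unrestricted.

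The difficulty is that the singular points may impose enough adjoint conditions to kill all pluricanonical forms, as happens for cones. We do not estimate these conditions. We study instead the degrees of the family of tangent spaces of $X$. If $X$ is not of general type and lies on a variety $W$ which is, these degrees satisfy an inequality, however singular $W$ may be (Lemma 2). Together with the self-intersection formula and a bound of Halphen type (Lemma 1), this forces $X$ into a smaller variety of bounded degree. Repeating the step produces a flag, one of whose members is not of general type.

Flags of this kind, and numerical adjunction on their singular members, are tools from the Castelnuovo–Halphen theory of curves ([CCD], [DF]). The link between tangent spaces and symmetric differentials is studied in [BO]. The use of Siu's numerical criterion to produce such differentials is standard (see [Br]).

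For divisors on a hypersurface the method is effective.

**Proposition 1.** *Let $V\subset\mathbf P^{n+2}$, $n\geq2$, be a smooth hypersurface of degree $s>n+3$. Let $X$ be the complete intersection of $V$ with a hypersurface of degree $a$. If $X$ has at most isolated singularities and*
$$(a-n-3)(s-n-3)>(n+2)^2,$$
*then $X$ is of general type.*

The method also gives a result on smooth subvarieties. The following statement is known when all algebraic classes in $H^4(V,\mathbf Q)$ are multiples of $H^2$ ([BCD], Theorem 0.1, (A)). For $V$ of general type we remove that hypothesis.

**Proposition 2.** *Let $V\subset\mathbf P^r$ be a smooth fivefold of general type with $NS(V)\simeq\mathbf Z$. Then the smooth threefolds in $V$ which are not of general type have bounded degree.*

&nbsp;

We first fix some notation. Let $X\subset\mathbf P^r$ be a variety of dimension $n$ and degree $d$. Let $Y\subset X$ be a subvariety of dimension $p$, not contained in $\operatorname{Sing}X$. Denote by $P_Y\subset\mathbf P^r\times\mathbf P^r$ the closure of the set of pairs $(x,z)$, where $x\in Y\cap X_{\rm reg}$ and $z$ lies in the embedded tangent space of $X$ at $x$. It has dimension $n+p$. Writing $H$ and $\xi$ for the hyperplane classes of the two factors, we set
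$$\tau_i(Y)=\xi^{n+i}H^{p-i}\cdot P_Y,\qquad M_i(Y)=\max_{0\le l\le i}\tau_l(Y)\qquad(0\le i\le p).$$
These numbers depend on $X$ as well as on $Y$. We have $\tau_0(Y)=\deg Y$, and the analogous products with $i<0$ vanish.

On $X_{\rm reg}$, the affine tangent spaces form a subbundle $\mathcal T_X\subset\mathcal O^{r+1}$ with quotient $\mathcal N_X=N_{X/\mathbf P^r}(-1)$. Suppose that $\operatorname{Sing}X$ is finite and $i<p$. A general $i$-dimensional linear section $\Gamma$ of $Y$ then lies in $X_{\rm reg}$, and
$$\tau_i(Y)=c_i(\mathcal N_X)\cdot\Gamma. \tag{1}$$

&nbsp;

We turn to the proof of Theorem B. Put $t=\deg V$. For the moment, let $X\subset V$ be any subvariety with at most isolated singularities, of codimension $k$ and dimension $n>k$. On $X_{\rm reg}$ put $N=N_{X/V}(-1)$, so that
$$c(\mathcal N_X)=c(N)\,c(\mathcal N_V). \tag{2}$$
The letter $C$ denotes positive constants independent of $X$ and $Y$.

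Any fixed cohomology class on $V$ has absolute value at most $C\deg\Lambda$ on an effective cycle $\Lambda$ of the corresponding dimension. Moreover $\mathcal N_X$ is globally generated. Hence, for $\Gamma$ as in (1), the class $c_l(\mathcal N_X)\cap\Gamma$ is effective, of degree $\tau_l(Y)$. Solving (2) for $c(N)$, we obtain
$$|c_i(N)\cdot\Gamma|\le C\,M_i(Y). \tag{3}$$
Apply the self-intersection formula to a general $k$-dimensional linear section of $X$. Since $c_k(N_{X/V})=\sum_i c_i(N)H^{k-i}$, inequality (3) gives
$$X^2\cdot H^{n-k}\le C\,M_k(X), \tag{4}$$
where the left side is computed on $V$.

Now assume $(i)$ or $(ii)$; each implies $n>k$. Then $[X]=(d/t)H^k$, so (4) yields
$$d^2\le C\,M_k(X). \tag{5}$$
We claim that on a general hyperplane section $S$ of $X$, which is smooth, there are rational numbers $e_i$ with
$$c_i(N)|_S=e_iH^i\qquad(0\le i\le k). \tag{6}$$

This is clear in case $(i)$. In case $(ii)$ we follow Hartshorne's proof of Barth's theorem [H]. The case $i=k$ follows from the others and from $c_k(N_{X/V})|_S=(d/t)H^k$. So let $i\le k-1$, put $\alpha=c_i(N)|_S$, and let $\iota$ be the inclusion of $S$ in the corresponding hyperplane section of $V$.

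Represent $c_i(N)$ by a cycle on $X_{\rm reg}$ and take its closure. This shows that $\iota_*\alpha$ is the restriction of an algebraic class on $V$ of codimension $k+i\le 2k-1$. Therefore $\iota^*\iota_*\alpha=(d/t)H^k\alpha$ is a multiple of $H^{k+i}$. We have $2i+k\le 3k-2\le\dim S$, so multiplication by $H^k$ is injective on $H^{2i}(S,\mathbf Q)$ by the hard Lefschetz theorem. This proves (6).

Put $E_i=\max_{l\le i}|e_l|$. From (1), (2), (3) and (6) we deduce
$$C^{-1}E_i\deg Y\le M_i(Y)\le C\,E_i\deg Y\qquad\text{whenever } i\le k \text{ and } i<\dim Y. \tag{7}$$
Thus, up to a bounded factor, the ratios between these numbers do not depend on $Y$.

We need three lemmas, whose proofs are postponed. For a smooth curve one has $\tau_1=2g-2+2d$, so the first is a rough version of Halphen's bound.

**Lemma 1.** *There is a constant $c(r)$ with the following property. If $X\subset\mathbf P^r$ has dimension $n$ and degree $d$, and $\tau_i(X)\geq\epsilon d^2$ with $\epsilon>0$, then $X$ lies on a variety of dimension $n+i$ and degree at most $c(r)/\epsilon$.*

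**Lemma 2.** *Given $r$ and $s$, there is a constant $c$ with the following property. Let $W\subset\mathbf P^r$ be a variety of general type, of degree $\le s$ and dimension $n+j$, where $1\le j<n$. Then there is a hypersurface $\Delta\not\supset W$ of degree $\le c$ such that, for every $n$-dimensional subvariety $X\subset W$ not contained in $\Delta$:*

*$(a)$ $M_n(X)\le c\,M_j(X)$;*

*$(b)$ if $X$ is not of general type, then $M_j(Y)\le c\,M_{j-1}(Y)$ for some subvariety $Y\subset X$ of dimension $j+1$, not contained in $\operatorname{Sing}X$.*

The third lemma collects standard facts on bounded families.

**Lemma 3.** *Fix $r$ and $s$.*

*$(a)$ If $V\subset\mathbf P^r$ is of general type, its subvarieties of degree $\le s$ which are not of general type are not Zariski dense.*

*$(b)$ There is an integer $b$ with the following property. For every $W\subset\mathbf P^r$ of general type, of dimension $w$ and degree $\le s$, there exist a hypersurface $\Delta\not\supset W$ of degree $\le b$, a smooth projective variety $W'\subset\mathbf P^R$, and an isomorphism $\varphi$ of $W\setminus\Delta$ onto an open set $U\subset W'$, such that:*

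- *$\varphi$ and $\varphi^{-1}$ are given by forms of degree $\le b$, without common zeros on $W\setminus\Delta$ and on $U$ respectively;*
- *$(b-w-1)H-K_{W'}$ is nef;*
- *for some $1\le a\le b$, the system $|aK_{W'}-H|$ has a member disjoint from $U$.*

Let $X$ be as in Theorem B. Suppose that $X\subset W\subset V$, where $W$ is of general type and $\deg W\le s$. We claim that $X$ lies on a proper subvariety of $W$ whose degree is bounded in terms of $V$ and $s$. In proving this we let $C$ depend also on $s$.

Since $X\neq W$, we have $\dim W=n+j$ with $1\le j\le k$. If $X$ lies on the hypersurface $\Delta$ of Lemma 2, take a component of $W\cap\Delta$ containing $X$. Otherwise Lemma 2, $(b)$, and (7) give $E_j\le CE_{j-1}$. Applying (7) to $X$ itself, we get $M_j(X)\le CM_{j-1}(X)$. By (5) and Lemma 2, $(a)$, it follows that
$$d^2\le C\,M_{j-1}(X).$$
Lemma 1 now provides a variety $T\supset X$ of bounded degree and of dimension $<n+j$. By Bézout's theorem, a component of $W\cap T$ containing $X$ has bounded degree. This proves the claim.

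Starting with $V$, apply the claim as long as the variety obtained is of general type. After at most $k$ steps we have a flag
$$X\subset W_l\subset\dots\subset W_1\subset V,$$
where $W_l$ is not of general type and has degree bounded in terms of $V$ only. By Lemma 3, $(a)$, all such varieties $W_l$ lie in one proper closed subset of $V$. Theorem B is therefore reduced to the three lemmas.

&nbsp;

To prove Lemma 1, put $h=r-n$. We use the following inverse Bézout theorem ([CP]; see also [W], §5): *$X$ is an irreducible component of the zero locus of $h$ forms $F_1,\dots,F_h$ whose degrees $\delta_1\le\dots\le\delta_h$ satisfy $D:=\delta_1\cdots\delta_h\le c_0(r)\,d$.*

Choose general forms $G_l$ of degree $\delta_l$, and let $X_u$ be defined by the equations $F_l+uG_l=0$. For general $u\in\mathbf A^1$ this is a smooth complete intersection.

Consider a component of the total space of this family which contains $X\times\{0\}$. Its dimension is at least $n+1$. Since $X$ is a component of $X_0$, its dimension is exactly $n+1$, and it dominates $\mathbf A^1$. On its normalization, take a general point of a divisor dominating $X\times\{0\}$. Near this point there are analytic coordinates $(y_1,\dots,y_n,v)$ with $u=v^e$, and the map to $\mathbf P^r$ is an immersion on $\{v=0\}$.

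Thus a general tangent space of $X$ is a limit of tangent spaces of the varieties $X_u$. Consequently $P_X$ is a component of the limit of the cycles $P_{X_u}$, and $\tau_i(X)\le\tau_i(X_u)$. Since $\mathcal N_{X_u}=\bigoplus_l\mathcal O(\delta_l-1)$, we must have $i\le h$, and
$$\epsilon d^2\le\tau_i(X_u)\le\binom hi\frac{D^2}{\delta_1\cdots\delta_{h-i}}.$$
Hence $\delta_1\cdots\delta_{h-i}\le 2^rc_0(r)^2/\epsilon$.

Take a component of $\{F_1=\dots=F_{h-i}=0\}$ containing $X$. It has dimension $n+i$, because $i$ further equations cut out $X$ as a component. Its degree is at most $\delta_1\cdots\delta_{h-i}$. Lemma 1 is proved.

&nbsp;

Next we prove Lemma 3. The varieties of degree $\le s$ in $\mathbf P^r$, or in $V$, are the fibres of finitely many families with integral bases. Resolve the generic fibre of each family, spread out the resolution, and use Noetherian induction. We may then assume that every family has a smooth base and a smooth projective simultaneous resolution. Plurigenera are constant in smooth projective families [Si]. So in each family either all fibres are of general type, or none is.

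Suppose that a family of the second kind dominates $V$. After cutting down its base, its total space is generically finite over $V$, and hence of general type. Then so is its general fibre, a contradiction. This proves $(a)$.

For a family of the first kind, the data required in $(b)$ exist on the generic fibre, by resolution of singularities and Kodaira's lemma. We choose $b$ so that $(b-w-1)H-K_{W'}$ is ample. These data spread out over a dense open subset of the base, and Noetherian induction gives $(b)$.

&nbsp;

The proof of Lemma 2 rests on the next statement, in which $X$ may have any singularities.

**Lemma 4.** *Let $X\subset\mathbf P^r$ be an $n$-dimensional variety which is not of general type. Fix $2\le p\le n$, a rational number $\eta>0$, and a nonempty open set $U_0\subset X_{\rm reg}$. Then there is a $p$-dimensional subvariety $Y\subset X$, meeting $U_0$, such that*
$$\tau_p(Y)\le(n+p)(1+\eta)\,\tau_{p-1}(Y).$$

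We shall use Siu's criterion twice ([L], Theorem 2.2.15): *if $A$ and $B$ are nef $\mathbf Q$-divisors on a projective variety of dimension $e$, and $A^e>eA^{e-1}B$, then $A-B$ is big.*

We first construct a resolution $\widetilde X\to X$ on which the Gauss map is a morphism, and a covering family of maps $g\colon\Gamma\to\widetilde X$ from smooth projective curves, such that
$$\mu_{\max}(g^*\Omega^1_{\widetilde X})<\eta\deg g^*H. \tag{8}$$
Here $\mu_{\max}$ denotes the largest slope of a subbundle. Start with any resolution $X_1$ on which the Gauss map is a morphism. If $X_1$ is uniruled, take $\widetilde X=X_1$ and a covering family of free rational curves. The left side of (8) is then $\le0$.

If $X_1$ is not uniruled, then $K_{X_1}$ is pseudo-effective [BDPP]. Choose a rational number $0<\varepsilon<\min\{1,\eta/n\}$ and a general member of $|H|$. The pair $(X_1,\varepsilon H)$ is klt, and both $\varepsilon H$ and $K_{X_1}+\varepsilon H$ are big. So it has a minimal model ([BCHM], Theorem 1.2). On a common resolution $\widetilde X$ we can write
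$$K_{\widetilde X}+\varepsilon H\sim_{\mathbf Q}Q+E,$$
where $Q$ is nef, big and pulled back from the minimal model, and $E$ is effective and exceptional over that model. In particular $E\cdot Q^{n-1}=0$.

Since $K_{\widetilde X}$ is not big, neither is $Q-\varepsilon H$. Siu's criterion gives $Q^n\le n\varepsilon H\cdot Q^{n-1}$, whence
$$K_{\widetilde X}\cdot Q^{n-1}<\eta H\cdot Q^{n-1}.$$
The same inequality holds for an ample $\mathbf Q$-divisor $A$ close to $Q$. Let $\Gamma$ be a general complete intersection curve cut out by a large multiple of $A$. As $\widetilde X$ is not uniruled, Miyaoka's generic semipositivity theorem [M] says that $\Omega^1_{\widetilde X}|_\Gamma$ is nef. Its maximal slope is thus at most $K_{\widetilde X}\cdot\Gamma$, and (8) follows.

On $\widetilde X$ the bundle $\mathcal T_X$ extends to a subbundle $\mathcal T\subset\mathcal O^{r+1}$ containing $\mathcal O(-1)$. Dualizing this last inclusion gives
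$$0\to\Omega'\to\mathcal T^*(-1)\to\mathcal O\to0.$$
The differential of $\widetilde X\to\mathbf P^r$ induces a map $\Omega'\to\Omega^1_{\widetilde X}$, which is generically an isomorphism. So (8) implies that a general curve of the family satisfies
$$\mu_{\max}(g^*\mathcal T^*)<(1+\eta)\deg g^*H. \tag{9}$$

Let $\widetilde Y$ be the $p$-dimensional variety swept out by a general $(p-1)$-dimensional subfamily. Its image $Y\subset X$ is birational to it and meets $U_0$. In characteristic zero, taking the $a$-th symmetric power multiplies $\mu_{\max}$ by $a$. By (9), every section of
$$\operatorname{Sym}^a\mathcal T^*\otimes\mathcal O(-(1+\eta)a)$$
on $\widetilde Y$, with $a>0$ and $\eta a$ integral, vanishes on the general curve of the subfamily. It is therefore zero.

Hence $\xi-(1+\eta)H$ is not big on the bundle of lines in $\mathcal T|_{\widetilde Y}$. This bundle has dimension $n+p$ and maps birationally onto $P_Y$. Siu's criterion gives the inequality of Lemma 4.

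&nbsp;

We can now prove Lemma 2. Put $w=n+j$, and take the data of Lemma 3, $(b)$. Let $X'\subset W'$ be the transform of $X$. If $Y\subset X$ meets $X_{\rm reg}\setminus\Delta$, let $Y'\subset X'$ be its transform.

Suppose that $\varphi$ is given by forms of degree $e\le b$. Over $X_{\rm reg}\setminus\Delta$, these forms define an étale map of the punctured affine cones. Therefore
$$(x,z)\mapsto(\varphi(x),d\varphi_x(z))$$
is a birational map from $P_Y$ to $P_{Y'}$. Its two components have bidegrees $(e,0)$ and $(e-1,1)$. With $p=\dim Y$, it follows that
$$\tau_i(Y')\le(\xi+(e-1)H)^{n+i}(eH)^{p-i}\cdot P_Y\le e^{n+p}M_i(Y).$$
The same argument applies to $\varphi^{-1}$, so
$$b^{-2n}M_i(Y)\le M_i(Y')\le b^{2n}M_i(Y). \tag{10}$$
It thus suffices to prove $(a)$ and $(b)$ for $X'$, with $Y'$ meeting $U\cap X'_{\rm reg}$.

Put $q_l=c_l(\mathcal T_{W'}^*)$, so that $q_1=K_{W'}+(w+1)H$. The bundle $\mathcal T_{W'}^*$ is globally generated, and $bH-q_1$ is nef. Hence every effective $l$-cycle $\Lambda$ on $W'$ satisfies ([F], Example 12.1.7)
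$$0\le q_l\cdot\Lambda\le q_1^l\cdot\Lambda\le b^l\deg\Lambda. \tag{11}$$
The varieties $P_{X'}$ and $P_{Y'}$ lie in the bundle of lines in $\mathcal T_{W'}$. On that bundle we have the relation
$$\xi^{w+1}-q_1\xi^w+q_2\xi^{w-1}-\dots=0. \tag{12}$$

For $j<i\le n$, multiply (12) by $\xi^{i-j-1}H^{n-i}$ and evaluate on $P_{X'}$. By (11),
$$\tau_i(X')\le\sum_{l=1}^{i}b^l\,\tau_{i-l}(X').$$
Induction on $i$ proves $(a)$.

For $(b)$, apply Lemma 4 to $X'$ with $p=j+1$, $U_0=U\cap X'_{\rm reg}$ and $\eta=1/(2b(w+1))$. Since $n+p=w+1$, we obtain $Y'$ with
$$\tau_{j+1}(Y')\le\Big(w+1+\frac1{2b}\Big)\tau_j(Y'). \tag{13}$$
On the other hand, $|aK_{W'}-H|$ has a member not containing $Y'$, and $\xi$ is nef. So $K_{W'}\xi^w\cdot P_{Y'}\geq\tau_j(Y')/b$. Evaluating (12) on $P_{Y'}$ and using (11), we find
$$\tau_{j+1}(Y')\geq\Big(w+1+\frac1b\Big)\tau_j(Y')-\sum_{l=2}^{j+1}b^l\,\tau_{j+1-l}(Y'). \tag{14}$$
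When (13) and (14) are compared, the terms $(w+1)\tau_j(Y')$ cancel. This leaves
$$\tau_j(Y')\le 2b\sum_{l=2}^{j+1}b^l\,\tau_{j+1-l}(Y').$$
This proves $(b)$, and completes the proofs of Lemma 2 and of Theorem B.

&nbsp;

For Proposition 1, note that $X$ is connected and normal, hence integral. Let $Y\subset X$ be any surface. By (1), $\tau_1(Y)=(a+s-2)\deg Y$. Since $c(\mathcal T_V)=(1+(s-1)H)^{-1}$, relation (12) for $V$ reads
$$\tau_2(Y)-(s-1)\tau_1(Y)+(s-1)^2\tau_0(Y)=0.$$
Therefore
$$\frac{\tau_2(Y)}{\tau_1(Y)}=\frac{(a-1)(s-1)}{a+s-2}.$$
This number does not depend on $Y$, and the hypothesis says exactly that it exceeds $n+2$. Lemma 4, with $p=2$ and $\eta$ small, shows that $X$ is of general type.

&nbsp;

It remains to prove Proposition 2. Let $X\subset V$ be a smooth threefold of degree $d$, not of general type. Let $S\subset V_1$ be general hyperplane sections of $X\subset V$. By the Lefschetz theorem, $NS(V_1)\simeq\mathbf Z$.

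The Lefschetz decomposition of $[S]$ is therefore $(d/t)H^2+\beta$, where $t=\deg V$ and $\beta$ is primitive of type $(2,2)$. The Hodge–Riemann relations give $\beta^2\geq0$, so $X^2\cdot H\geq d^2/t$. By (4), $d^2\le CM_2(X)$.

Apply Lemma 2 with $W=V$, $n=3$ and $j=2$. In $(b)$ the only possibility is $Y=X$. So either $X\subset\Delta$, or $d^2\le CM_1(X)$. By Lemma 1, either $d$ is bounded, or $X$ lies on a fourfold of degree at most a constant $s$ depending only on $V$.

In the latter case we use [BCD], Theorem 1.1. Since $NS(V_1)\simeq\mathbf Z$, it says that for fixed $s$ and $\lambda<1/(24s^3)$, *the smooth threefolds $X\subset V$ which lie on a fourfold of degree $\le s$ and satisfy $p_g(X)\le\lambda d^4$ have bounded degree.*

Our $X$ is not of general type, so $h^0(K_X-H)=0$. Hence
$$p_g(X)\le h^0(S,K_X|_S)\le p_g(S)\le\binom{d-1}{3},$$
where the last inequality comes from a birational projection of $S$ to $\mathbf P^3$. For fixed $\lambda>0$ this is at most $\lambda d^4$ when $d$ is large. Proposition 2 follows.

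&nbsp;

**Remark.** $(i)$ For $k\geq2$, the conclusion of Theorem B cannot be improved to a bound on the degree. Let $V\subset\mathbf P^{m+1}$ be the Fermat hypersurface of degree $s\geq m+3$, and let $\zeta^s=-1$. Intersect $V$ with the hyperplane $x_0=\zeta x_1$ and with $k-1$ general hypersurfaces in the variables $x_2,\dots,x_{m+1}$. The result is a cone over a smooth variety. It is ruled, its only singular point is the vertex, and its degree can be arbitrarily large.

$(ii)$ Proposition 1 fails for normal divisors with a one-dimensional singular locus. Let $f(x_0,x_1,x_2)$ and $g(x_3,x_4,x_5)$ define smooth plane curves of the same degree $s\geq12$. Their join $\{f=g=0\}\subset\mathbf P^5$ is normal and covered by lines, and it lies on the smooth hypersurface $\{f+g=0\}$.

$(iii)$ We do not prove Lang's conjecture for subvarieties with non-isolated singularities. In that case the linear sections of the variety $Y$ given by Lemma 4 may meet $\operatorname{Sing}X$, and (7) is no longer available. Nor do we know whether Proposition 2 holds when $V$ is not of general type: the comparison of (13) and (14) uses the bigness of the canonical class.

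## References

[BCD] V. Beorchia, C. Ciliberto and V. Di Gennaro, *Canonical map of low codimensional subvarieties*, arXiv:math/0403205.

[BCHM] C. Birkar, P. Cascini, C. Hacon and J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. **23** (2010), 405–468.

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun and T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. **22** (2013), 201–248.

[BO] F. Bogomolov and B. De Oliveira, *Symmetric tensors and geometry of $\mathbf P^N$ subvarieties*, Geom. Funct. Anal. **18** (2008), 637–656.

[Br] D. Brotbek, *Hyperbolicity related problems for complete intersection varieties*, Compos. Math. **150** (2014), 369–395.

[CCD] L. Chiantini, C. Ciliberto and V. Di Gennaro, *On the genus of projective curves verifying certain flag conditions*, Boll. U.M.I. (7) **10-B** (1996), 701–732.

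[CD] C. Ciliberto and V. Di Gennaro, *Boundedness for low codimensional subvarieties*, in: Algebraic Transformation Groups and Algebraic Varieties, Springer (2004), 9–14.

[CP] M. Chardin and P. Philippon, *Régularité et interpolation*, J. Algebraic Geom. **8** (1999), 471–481; erratum, **11** (2002), 599–600.

[DF] V. Di Gennaro and D. Franco, *A speciality theorem for curves in $\mathbf P^5$*, arXiv preprint (2005).

[E] L. Ein, *Subvarieties of generic complete intersections*, Invent. Math. **94** (1988), 163–169.

[EP] G. Ellingsrud and C. Peskine, *Sur les surfaces lisses de $\mathbf P^4$*, Invent. Math. **95** (1989), 1–11.

[F] W. Fulton, *Intersection Theory*, Springer (1984).

[H] R. Hartshorne, *Varieties of small codimension in projective space*, Bull. Amer. Math. Soc. **80** (1974), 1017–1032.

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer (2004).

[La] S. Lang, *Hyperbolic and Diophantine analysis*, Bull. Amer. Math. Soc. **14** (1986), 159–205.

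[LM] S. Lu and Y. Miyaoka, *Bounding codimension-one subvarieties and a general inequality between Chern numbers*, Amer. J. Math. **119** (1997), 487–502.

[M] Y. Miyaoka, *Deformations of a morphism along a foliation and applications*, Proc. Sympos. Pure Math. **46**, Part 1 (1987), 245–268.

[Sc] M. Schneider, *Boundedness of low-codimensional submanifolds of projective space*, Internat. J. Math. **3** (1992), 397–399.

[Si] Y.-T. Siu, *Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type*, in: Complex Geometry (Göttingen, 2000), Springer (2002), 223–277.

[W] M. N. Walsh, *The polynomial method over varieties*, Invent. Math. **222** (2020), 469–512.
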